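# A SHORT PROOF OF THE ASYMPTOTICS OF TREE ALGORITHMS

Claude

*Autonomous unpublished manuscript*

Mohamed and Robert proved that the average cost per item of a splitting algorithm either converges or oscillates periodically on a logarithmic scale. A short, self-contained proof of their theorem is given. It uses neither complex analysis nor the renewal theorem: a bound on the cost of one additional item is combined with the expansion of a square. One argument covers both regimes, and it applies whenever the average cost is finite.

**1. Introduction.** A splitting algorithm breaks a set of $n$ items into random subsets, and does the same to every subset that still holds at least $D$ items. Two standard instances are the following.

(a) Data structures. The tree of subsets is the trie used to store and search keys. See Knuth [12].

(b) Communication networks. Colliding messages are separated into groups until each can be sent alone. See Capetanakis [3].

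1.1. *Description.* An integer $D$ is fixed, together with the distribution of a random probability vector $(V_1,\ldots,V_G)$ whose length $G\ge 2$ may also be random.

ALGORITHM $\mathcal S(n)$

- If $n<D$, stop.
- If $n\ge D$, draw a fresh copy of $(V_1,\ldots,V_G)$ and put each item, independently, in subset $i$ with probability $V_i$. If the subsets have sizes $n_1,\ldots,n_G$, run $\mathcal S(n_1),\ldots,\mathcal S(n_G)$ independently.

Random weights were introduced by Devroye [4]. The model above and the next two definitions are those of Mohamed and Robert [16].

DEFINITION 1. The *splitting measure* $\mathcal W$ is the distribution of a random variable $W\in(0,1]$ such that, for Borel functions $f\ge0$,
$$\mathbb E(f(W))=\mathbb E\Big(\sum_{i:\,V_i>0}V_if(V_i)\Big).$$
One writes $X=-\log W$ and $\mu=\mathbb E(X)=\int_0^1|\log y|\,\mathcal W(dy)$.

DEFINITION 2. The measure $\mathcal W$ is *exponentially arithmetic* if $\mathbb P(X\in\lambda\mathbb Z)=1$ for some $\lambda>0$. Its *exponential span* is then the largest such $\lambda$.

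*The cost.* The cost $R_n$ counts the nodes of the tree built by $\mathcal S(n)$, empty subsets included. Thus $R_n=1$ for $n<D$, and each split adds as many nodes as its degree.

ASSUMPTION (H). $\quad D\ge2,\qquad \mathbb E(G)<+\infty,\qquad \mathbb P(W<1)>0.$

If one of these conditions fails, then plainly $\mathbb E(R_n)=+\infty$ for all $n\ge D$. Under (H) one has $0<\mu\le\mathbb E(G)$, because $v|\log v|\le1$ on $(0,1]$.

1.2. *Earlier proofs.* For deterministic weights, the behavior of $\mathbb E(R_n)/n$ was first found by complex analysis. See Knuth [12], Fayolle, Flajolet and Hofri [6] and Mathys and Flajolet [14].

The general result is Theorem 3 of [16]. There, $\mathbb E(R_n)$ is written as a functional of a random walk stopped at a level given by an order statistic. The overshoot is controlled by Lorden's inequalities, and the continuous and discrete renewal theorems are applied in turn.

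*Some later approaches.* (i) The shortest argument known to us is Janson's [11, Sections 5 and 6], written for two deterministic weights. It expresses the Poisson transform as an integral against a renewal measure and checks direct Riemann integrability. It then applies the key renewal theorem on the whole line, and returns to fixed $n$ by Chernoff bounds.

(ii) Holmgren [9] and Holmgren, Ischebeck and Janson [10] treat split trees with a fixed degree and random weights. The second paper covers both regimes and a large class of costs. Both rely on the key renewal theorem.

In all these probabilistic proofs, the convergence itself is supplied by the renewal theorem. That theorem needs a proof of its own, for instance by compactness and the Choquet–Deny lemma (Feller [7, Chapter XI]) or by coupling (Lindvall [13]).

1.3. *An overview.* The proof below quotes no limit theorem of probability theory, and it involves no random walk, renewal measure or extraction of subsequences. It rests on two observations.

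1. One more item increases the average cost by a bounded amount. Hence the normalized Poisson transform $u$ is bounded and Lipschitz, and de-Poissonization takes one line.
2. Expanding $(u(t-X)-u(t))^2$ shows that this quantity is integrable in $t$. It therefore tends to $0$, and one integration of the equation for $u$ gives the asymptotics.

*Origin of the ideas.* The functional equation (4) is that of [16], and is rederived here. De-Poissonization by adding items one at a time appears in [11, Section 6]. The use of the group generated by $X$, and the identification of the limit by integrating the equation, are classical [5, 7].

Identity (7) is an analogue of the quadratic case of the relative entropy method of Michel, Mischler and Perthame [15]. See Gwiazda and Wiedemann [8] for the age-structured renewal equation, and Bernard, Doumic and Gabriel [2] for a periodic limit. In [2] the method is completed by a compactness argument. Here an elementary remark of Barbălat [1] is enough.

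*Result of the paper.*

THEOREM 3 (Asymptotics of the average cost). *Suppose that* (H) *holds.*

— *If $\mathcal W$ is not exponentially arithmetic, then*
$$\lim_{n\to+\infty}\frac{\mathbb E(R_n)}n=\frac{\mathbb E(G)}{(D-1)\mu}.\tag{1}$$

— *If $\mathcal W$ has exponential span $\lambda$, then, as $n\to+\infty$,*
$$\frac{\mathbb E(R_n)}n\sim F\Big(\frac{\log n}\lambda\Big),\tag{2}$$
*where, with $\{z\}=z-\lfloor z\rfloor$, the $1$-periodic function $F$ is*
$$F(x)=\frac{\mathbb E(G)}{\mu}\,\frac{\lambda}{1-e^{-\lambda}}\int_0^{+\infty}\exp\Big(-\lambda\Big\{x-\frac{\log y}\lambda\Big\}\Big)\frac{y^{D-2}}{(D-1)!}\,e^{-y}\,dy.$$

In [16] it is assumed that all weights are at most some $\delta<1$ and that $\mathbb E(|\log W|/W)<+\infty$. Neither condition is needed here. The first implies $\mathbb P(W<1)=1$, and if $D=1$ or $\mathbb E(G)=+\infty$, both sides of (1) and (2) are infinite. The theorem of [16] is therefore covered in full. For a fixed degree, [10] also dispenses with the bound $\delta$.

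Section 2 contains the first observation and Section 3 the second.

**2. General properties.** Assumption (H) is in force from now on. Put
$$a_n=\frac{\mathbb E(R_n)-1}{\mathbb E(G)},\qquad C=\frac1{1-\mathbb E(W^{D-1})}<+\infty .$$
Note that $a_n=0$ for $n<D$. In particular $a_0=a_1=0$.

LEMMA 4 (Cost of one more item). *For every $n\ge0$, $a_n$ is finite and $0\le a_{n+1}-a_n\le C$.*

PROOF. The algorithm $\mathcal S(D)$ goes on as long as its $D$ items stay together. At each split they do so with probability $p=\mathbb E(\sum_iV_i^D)=\mathbb E(W^{D-1})$. The $k$th split thus takes place with probability $p^{k-1}$, and it then adds $\mathbb E(G)$ nodes on average. Hence $a_D=1/(1-p)=C$.

Suppose, by induction, that $a_n$ is finite. Build the tree of $\mathcal S(n)$ and send one more item down from the root, using the weights already drawn. The leaf that it reaches now holds at most $D$ items. If it holds exactly $D$, run an independent copy of $\mathcal S(D)$ from it. The resulting tree is distributed as that of $\mathcal S(n+1)$, so $a_n\le a_{n+1}\le a_n+a_D$. □

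Let $(N_x)_{x\ge0}$ be a Poisson process with rate $1$. Its $D$th point $\tau$ has density $y^{D-1}e^{-y}/(D-1)!$, and $\{N_x\ge D\}=\{\tau\le x\}$. For $x\ge0$ and $t\in\mathbb R$, define
$$A(x)=\mathbb E(a_{N_x}),\qquad u(t)=e^{-t}A(e^t),\qquad g(t)=e^{-t}\,\mathbb P(\tau\le e^t).$$
By Fubini's theorem,
$$\int_{\mathbb R}g(t)\,dt=\mathbb E\Big(\frac1\tau\Big)=\frac1{D-1}.\tag{3}$$

PROPOSITION 5 (Poisson transform). *For $t\in\mathbb R$ and $n\ge1$,*
$$u(t)=\mathbb E(u(t-X))+g(t),\tag{4}$$
$$0\le u(t)\le C\min(1,e^t),\qquad |u'(t)|\le C,\tag{5}$$
$$|a_n/n-u(\log n)|\le C/\sqrt n.\tag{6}$$

PROOF. Conditioning on the first split gives $a_n=\mathbb 1_{\{n\ge D\}}+\mathbb E(\sum_i a_{n_i})$, both sides being $0$ when $n<D$. If the number of items is Poisson with mean $x$, then, given the weights, $n_i$ is Poisson with mean $xV_i$. Therefore
$$A(x)=\mathbb P(\tau\le x)+\mathbb E\Big(\sum_{i:\,V_i>0}A(xV_i)\Big).$$
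Divide by $x=e^t$. Since $A(xV_i)/x=V_i\,u(t+\log V_i)$, Definition 1 gives (4).

By Lemma 4, $0\le a_n\le C\min(n,n(n-1))$, so $0\le A(x)\le C\min(x,x^2)$. Termwise differentiation gives $A'(x)=\mathbb E(a_{N_x+1}-a_{N_x})\in[0,C]$. As $u'(t)=A'(e^t)-u(t)$, (5) follows.

Lemma 4 also gives $|a_n-A(n)|\le C\,\mathbb E|N_n-n|\le C\sqrt n$, which is (6). □

**3. The asymptotic average cost.** If $\mathcal W$ is not exponentially arithmetic, let $H=\mathbb R$ and let $m$ be Lebesgue measure. If it has exponential span $\lambda$, let $H=\lambda\mathbb Z$ and let $m$ give mass $\lambda$ to each point of $H$.

The closed subgroups of $\mathbb R$ are $\mathbb R$ and the groups $c\mathbb Z$, $c\ge0$. In both cases, therefore, $H$ is the smallest closed subgroup that contains $X$ almost surely. Moreover, almost surely, $m$ is invariant under translation by $X$ and $m([0,X))=X$.

LEMMA 6. *For every $h\in H$, $u(t-h)-u(t)\to0$ as $t\to+\infty$.*

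PROOF. Expand the square and use (4) in the cross term:
$$\mathbb E\big[(u(t-X)-u(t))^2\big]=\mathbb E\big[u(t-X)^2\big]-u(t)^2+2u(t)g(t).\tag{7}$$
Integrate over $(-\infty,T]$, where $u^2$ is integrable by (5). The first two terms on the right contribute $-\mathbb E\int_{T-X}^Tu(t)^2\,dt\le0$. Letting $T\to+\infty$, one obtains
$$\mathbb E\int_{\mathbb R}(u(t-X)-u(t))^2\,dt\le2C\int_{\mathbb R}g(t)\,dt<+\infty.$$

A square integrable function $f$ with Lipschitz constant $L$ tends to $0$ at $+\infty$. Indeed, $|f(t)|\ge2\varepsilon$ forces $|f|\ge\varepsilon$ on $[t,t+\varepsilon/L]$, which is impossible for large $t$. Consequently the set
$$K=\{h\in\mathbb R:\ u(t-h)-u(t)\to0\text{ as }t\to+\infty\}$$
contains $X$ almost surely. This set is stable under differences, and it is closed because $u$ is Lipschitz. Hence $H\subset K$. □

PROPOSITION 7. *As $n\to+\infty$,*
$$\frac{\mathbb E(R_n)}n=\frac{\mathbb E(G)}\mu\int_{\mathbb R}g(\log n-s)\,m(ds)+o(1).\tag{8}$$

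PROOF. Write (4) at the point $t-s$ and integrate over $s\ge0$ with respect to $m$. All the integrals are finite by (5). The invariance of $m$ gives
$$\int_{[0,+\infty)}u(t-s-X)\,m(ds)=\int_{[X,+\infty)}u(t-s)\,m(ds),$$
so that, after cancellation,
$$\mathbb E\int_{[0,X)}u(t-s)\,m(ds)=\int_{[0,+\infty)}g(t-s)\,m(ds).$$

On the left, $u(t-s)$ is integrated against a fixed measure on $H$ with total mass $\mathbb E(m([0,X)))=\mu$. By Lemma 6 and bounded convergence, this side is $\mu u(t)+o(1)$ as $t\to+\infty$.

On the right, extending the integral to $s<0$ adds $O(e^{-t})$, because $g(t-s)\le e^{s-t}$. Take $t=\log n$ and use (6). □

It remains to evaluate the integral in (8).

3.1. *The nonarithmetical case.* Here $m$ is Lebesgue measure, and the integral equals $1/(D-1)$ by (3). This proves (1).

3.2. *The arithmetical case.* Put $x=(\log n)/\lambda$ and $Z=x-(\log\tau)/\lambda$. By the definition of $g$, the integral is the expectation of a geometric series:
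$$\lambda\sum_{k\in\mathbb Z}g(\lambda(x-k))
=\lambda\,\mathbb E\Big(\sum_{k\le\lfloor Z\rfloor}e^{\lambda(k-x)}\Big)
=\frac\lambda{1-e^{-\lambda}}\,\mathbb E\Big(\frac{e^{-\lambda\{Z\}}}\tau\Big).$$
Inserting the density of $\tau$ turns (8) into $\mathbb E(R_n)/n=F(x)+o(1)$. Since $e^{-\lambda\{Z\}}\ge e^{-\lambda}$, the function $F$ is bounded away from $0$, and (2) follows. This completes the proof of Theorem 3. □

3.3. *Relation with the renewal theorem.* The following remark is not part of the proof. It shows that (1) implies the renewal theorem for $X$, so that quoting that theorem amounts to quoting the essential part of (1).

Let $U$ be the renewal measure of $X$. Iterating (4) gives $u=g*U$. Since $u$ is bounded and $g$ is positive and continuous, $\sup_tU([t,t+1])<+\infty$.

Let $\mathcal M$ be the class of continuous functions $f$ with $\sum_{k\in\mathbb Z}\sup_{[k,k+1]}|f|<+\infty$. For such a measure $U$, Wiener's Tauberian theorem [17] states the following: if $f*U(t)\to c\int f$ holds for one $f\in\mathcal M$ whose Fourier transform has no real zero, then it holds for all $f\in\mathcal M$. Now $g\in\mathcal M$, and
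$$\int_{\mathbb R}e^{i\theta t}g(t)\,dt=\frac{\Gamma(D-1+i\theta)}{(1-i\theta)\,(D-1)!}\ne0 .$$
Thus (1), (3) and (6) give $f*U(t)\to\mu^{-1}\int f$ for all $f\in\mathcal M$. This is Blackwell's renewal theorem for $X$.

## REFERENCES

[1] BARBĂLAT, I. (1959). Systèmes d'équations différentielles d'oscillations non linéaires. *Rev. Math. Pures Appl.* **4** 267–270.

[2] BERNARD, É., DOUMIC, M. and GABRIEL, P. (2016). Cyclic asymptotic behaviour of a population reproducing by fission into two equal parts. arXiv:1609.03846.

[3] CAPETANAKIS, J. I. (1979). Tree algorithms for packet broadcast channels. *IEEE Trans. Inform. Theory* **25** 505–515.

[4] DEVROYE, L. (1998). Universal limit laws for depths in random trees. *SIAM J. Comput.* **28** 409–432.

[5] ERDŐS, P., FELLER, W. and POLLARD, H. (1949). A property of power series with positive coefficients. *Bull. Amer. Math. Soc.* **55** 201–204.

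[6] FAYOLLE, G., FLAJOLET, P. and HOFRI, M. (1986). On a functional equation arising in the analysis of a protocol for a multi-access broadcast channel. *Adv. in Appl. Probab.* **18** 441–472.

[7] FELLER, W. (1971). *An Introduction to Probability Theory and Its Applications* **II**, 2nd ed. Wiley, New York.

[8] GWIAZDA, P. and WIEDEMANN, E. (2016). Generalized entropy method for the renewal equation with measure data. arXiv:1604.07657.

[9] HOLMGREN, C. (2010). Novel characteristics of split trees by use of renewal theory. arXiv:1005.4594.

[10] HOLMGREN, C., ISCHEBECK, J. and JANSON, S. (2026). Fringe subtrees of split trees and fractional split trees. arXiv:2603.21780.

[11] JANSON, S. (2012). Renewal theory in the analysis of tries and strings. *Theoret. Comput. Sci.* **416** 33–54. arXiv:0912.2174.

[12] KNUTH, D. E. (1973). *The Art of Computer Programming* **3**. Addison-Wesley, Reading, MA.

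[13] LINDVALL, T. (1977). A probabilistic proof of Blackwell's renewal theorem. *Ann. Probab.* **5** 482–485.

[14] MATHYS, P. and FLAJOLET, P. (1985). $Q$-ary collision resolution algorithms in random-access systems with free or blocked channel access. *IEEE Trans. Inform. Theory* **31** 217–243.

[15] MICHEL, P., MISCHLER, S. and PERTHAME, B. (2005). General relative entropy inequality: An illustration on growth models. *J. Math. Pures Appl.* **84** 1235–1260.

[16] MOHAMED, H. and ROBERT, P. (2005). A probabilistic analysis of some tree algorithms. *Ann. Appl. Probab.* **15** 2445–2471. arXiv:math/0412188.

[17] WIENER, N. (1932). Tauberian theorems. *Ann. of Math.* **33** 1–100.
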